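\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}

\title{Self-dual projective modules and Hopf algebras of square-free dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra of odd square-free dimension over an algebraically closed field of characteristic zero. We prove that $H$ is semisimple if and only if every self-dual indecomposable projective module of its Drinfeld double, apart from the Frobenius--Perron object, is non-simple and of even dimension. The number of prime factors of $\dim H$ is arbitrary. Whether this condition always holds is left open.
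\end{abstract}

\maketitle

\section*{Introduction}

Every known non-semisimple Hopf algebra in characteristic zero has dimension divisible by the square of a prime. It is an open question whether this is always so; see \cite{BG} for a survey of the classification by dimension.

Zhu \cite{Zhu} settled prime dimension, and Ng \cite{Ng05} settled dimension $2p$. After the partial results of \cite{EG,Ng08}, Zhen, Liu and Yu \cite{ZLY} recently proved that Hopf algebras of dimension $pq$, for distinct primes $p,q$, are semisimple. Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO} and Etingof and Nikshych \cite{EN} obtained the corresponding theorems for finite tensor categories of dimensions $p$ and $pq$.

For arbitrary square-free dimension, the results we know of assume a special structure. Pointed Hopf algebras were treated by Andruskiewitsch and Natale \cite{AN}. Quasi-triangular ones were treated by Natale \cite{Na} in odd dimension and by Bao, Yu and Zheng \cite{BYZ} in general.

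In this paper we relate the question to Burnside's theorem that a group of odd order has no non-trivial real irreducible character. Kashina, Sommerh\"auser and Zhu \cite{KSZ02} extended that theorem to semisimple Hopf algebras. A factorizable ribbon Hopf algebra, semisimple or not, has a distinguished self-dual simple projective module $Q_0$, called the \emph{Frobenius--Perron object} in \cite{EGNO}. For a small quantum group it is the Steinberg module. The Drinfeld double $D(H)$ of an odd-dimensional Hopf algebra $H$ is factorizable and ribbon, and our main theorem reads as follows.

\begin{mainthm}\label{t:I}
Let $H$ be a Hopf algebra of odd square-free dimension over an algebraically closed field of characteristic zero. Then $H$ is semisimple if and only if the following condition holds.
\begin{enumerate}
\item[\rm (B)] Every self-dual indecomposable projective $D(H)$-module not isomorphic to $Q_0$ is non-simple and has even dimension.
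\end{enumerate}
\end{mainthm}

Condition (B) makes sense in every odd dimension, and in general it does not imply semisimplicity. For example, it holds for the Taft algebras of odd dimension. It is a non-semisimple form of Burnside's theorem, and we know of no odd-dimensional Hopf algebra for which it fails. \emph{We have not been able to prove it in general.} Thus Theorem \ref{t:I} reduces the odd square-free case of the question to (B), but does not settle it.

The main step does not require the dimension to be square-free.

\begin{mainthm}\label{t:II}
Let $A$ be a non-semisimple factorizable Hopf algebra of odd dimension over an algebraically closed field of characteristic zero. Let $N$ be the order of the semisimple part of its ribbon twist. Then at least one of the following holds:
\begin{enumerate}
\item[\rm (a)] Some prime divisor of $N$ divides the dimension of every projective $A$-module.
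\item[\rm (b)] $A$ has a self-dual simple projective module not isomorphic to $Q_0$.
\end{enumerate}
\end{mainthm}

Suppose both alternatives fail. We then apply the Fourier transform of the twist to $Q_0$, one prime divisor of $N$ at a time. At each step the new terms come in dual pairs, so they cancel modulo $2$. In the end the trivial module occurs with an even coefficient, while a direct count shows that this coefficient is odd.

The rotation operators we use are those underlying higher Frobenius--Schur indicators \cite{KSZ06,NS}. Comparing their traces with dimensions modulo a prime is the idea behind Cauchy's theorem in \cite{KSZ06}. The last step, in which a sum is too small to be a proper multiple of $(\dim H)^2$, is similar to the final argument of \cite{EN}.

Section 1 collects the preliminary results. In Section 2 we study operators on the cocenter and their integrality at the prime $2$. Theorem \ref{t:II} is proved in Section 3, and Theorem \ref{t:I} in Section 4.

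All Hopf algebras and modules are finite-dimensional. They are defined over countable algebraically closed subfields, so we may and do work over $\CC$. We write $S$ for the antipode and $\Delta(h)=h_1\ot h_2$.

\section{Notation and Preliminaries}

We begin with a remark on roots of unity.

\begin{lemma}\label{l:roots}
Let $F$ be a finitely generated field of characteristic zero and $q$ a prime. There is a constant $c$ with the following property. Let $\tau$ be an operator on a finite-dimensional $F$-space $E$, and suppose that every eigenvalue of $\tau^{q^s}$ is a root of unity of order divisible by $q$. Then $q^{s-c}$ divides $\dim E$.
\end{lemma}

\begin{proof}
Each eigenvalue of $\tau$ is a root of unity of order divisible by $q^{s+1}$. Its degree over $F$ is therefore a multiple of $[F(\zeta):F]$, where $\zeta$ has order $q^{s+1}$. The algebraic closure of $\QQ$ in $F$ is a number field, so $[F(\zeta):F]$ is divisible by $q^{s-c}$ for some $c$ independent of $s$. Hence every irreducible factor of the characteristic polynomial of $\tau$ has degree divisible by $q^{s-c}$.
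\end{proof}

\begin{proposition}\label{p:odd}
If $H$ is a Hopf algebra of odd dimension $n$, then $S^{2n}=\id$. If $H$ is also quasi-triangular, then it is ribbon.
\end{proposition}

\begin{proof}
By Radford's formula \cite{Ra76} and the Nichols--Zoeller theorem \cite{NZ}, the automorphism $\sigma=S^{2n}$ satisfies $\sigma^2=\id$. Let $\Lambda$ be a non-zero left integral. Write $\sigma(\Lambda)=\varepsilon\Lambda$ with $\varepsilon=\pm1$, and put $t=\varepsilon\Tr(\sigma)$, an odd integer.

Let $k=2^s$, and let $E_k$ be the space of invariants of $H^{\ot k}$. The map $y\mapsto\Lambda\cdot(1\ot y)$ is an isomorphism $H^{\ot(k-1)}\to E_k$. So the $(-1)$-eigenspace of $\sigma^{\ot k}$ on $E_k$ has dimension $(n^{k-1}-t^{k-1})/2$, which is an odd multiple of $(n-t)/2$. The operator
\[
\tau(h^1\ot\cdots\ot h^k)=h^2\ot\cdots\ot h^k\ot S^{-2}(h^1)
\]
preserves $E_k$ and this eigenspace, and $\tau^k=(S^{-2})^{\ot k}$. On the eigenspace, all eigenvalues of $\tau^k$ have even order. By Lemma \ref{l:roots}, every power of $2$ divides $n-t$. Thus $\sigma=\varepsilon\,\id$, and $\varepsilon=1$ since $\sigma(1)=1$.

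Now let $H$ be quasi-triangular with Drinfeld element $u$. The group-like element $g=uS(u)^{-1}$ implements $S^4$ \cite{Dr}. Then $\ell=g^{(n+1)/2}$ is a square root of $g$ implementing $S^{2n+2}=S^2$, and so $\ell^{-1}u$ is a ribbon element \cite{KR}.
\end{proof}

\textbf{Until the end of Section 3, $A$ is a factorizable Hopf algebra of odd dimension $m$.} Its ribbon twist is the central element $\theta=u^{-1}\ell$, and $c$ denotes the braiding. Let $P_X$ be the projective cover of a simple module $X$, and let $\one$ be the trivial module. Since $A$ is unimodular and $S^2$ is inner, $A$ is a symmetric algebra and $P_X^*\cong P_{X^*}$.

The twist acts on $X$ by a scalar $\theta_X=\theta_{X^*}$, which is the only eigenvalue of $\theta$ on $P_X$. These scalars are roots of unity \cite{Et}, and $N$ is the least common multiple of their orders.

Let $G$ be the Grothendieck ring of $A$, which is commutative. Let $K$ be the $G$-module with basis the classes $[P_X]$. Subscripts denote extension of scalars. Let $J\subseteq G_\CC$ be the ideal spanned by the projective modules, and let $\Phi:G_\CC\to Z(A)$ be the algebra map given by the partial trace of the double braiding. We need the following result from \cite[Section 3 and the discussion after Proposition 4.2]{EGNO}, which builds on \cite{CW,GR}.

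\begin{theorem}\label{t:egno}
The ideal $J^2$ has a basis of orthogonal primitive idempotents $e_Y$ of $G_\CC$, indexed by the simple projective modules $Y$, such that $\Phi(e_Y)$ is the block idempotent of $Y$. There is a simple projective module $Q_0$ with $e_{Q_0}=[A]/m$, and $Q_0$ is self-dual. \qed
\end{theorem}

The identity element $\Pi=\sum_Ye_Y$ of $J^2$ lies in $G_\QQ$ and is fixed by duality.

For modules $P,V,Y$, put $\gamma_V=\theta_{P\ot V}(\theta_P^{-1}\ot\id_V)$ and
\[
\delta_{V,Y}=(\id_P\ot c_{V,Y})(\gamma_V\ot\id_Y):P\ot V\ot Y\to P\ot Y\ot V.
\]
For $k\ge1$, write $\delta_k=\delta_{V,V^{\ot(k-1)}}\in\End_A(P\ot V^{\ot k})$. It is natural in $P$.

\begin{lemma}\label{l:rot}
Let $X,X'$ be simple and $P=P_{X'}$. Let $\tau$ be the operator on $\Hom_A(P\ot V^{\ot k},X)$ given by composition with $\delta_k$. Then the only eigenvalue of $\tau^k$ is $\theta_X/\theta_{X'}$.
\end{lemma}

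\begin{proof}
The balancing and hexagon axioms give
\[
\gamma_{V\ot V'}=(\id\ot c_{V',V})(\gamma_{V'}\ot\id)(\id\ot c_{V,V'})(\gamma_V\ot\id).
\]
By naturality of the braiding, it follows that $\delta_{V\ot V',Y}=\delta_{V',Y\ot V}\,\delta_{V,V'\ot Y}$. Hence $\delta_k^k=\gamma_{V^{\ot k}}$, and $\tau^k(f)=\theta_X\,f\circ(\theta_P^{-1}\ot\id)$.
\end{proof}

\begin{corollary}\label{c:div}
If a prime $q$ divides the order of $\theta_X/\theta_{X'}$, then for every module $V$ the integers $\dim\Hom_A(P_{X'}\ot V^{\ot q^s},X)$ tend to $0$ in $\ZZ_q$ as $s\to\infty$. In particular, $N$ is odd.
\end{corollary}

\begin{proof}
Apply Lemmas \ref{l:roots} and \ref{l:rot} over a finitely generated field over which $A$, its ribbon structure and the three modules are defined. For the last statement, take $q=2$, $X'=\one$ and $V=A$. Then
\[
\dim\Hom_A(P_\one\ot A^{\ot k},X)=m^{k-1}\dim P_\one\dim X,
\]
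whose $2$-adic valuation does not depend on $k$.
\end{proof}

\section{Operators on the cocenter}

Let $\VV=A/[A,A]$, so that $\VV^*$ is the space of trace functions on $A$. An endomorphism $f$ of a projective module $P$ has a Hattori--Stallings trace $[f]\in\VV$. We regard $K_\CC$ as a subspace of $\VV$ through $[P]=[\id_P]$.

The character $\chi_X$ of a module $X$ gives a functional $\langle X,-\rangle$ on $\VV$. Its value on $[f]$ is the trace of $f$ on $\Hom_A(P,X)$. We have $\VV=K_\CC\oplus\mathcal N$, where $\mathcal N$ is spanned by the classes of nilpotent endomorphisms and is annihilated by all characters.

For a module $V$ and $k\ge1$, define operators on $\VV$ by
\begin{align*}
T[f]&=[\theta f], & M(V)[f]&=[f\ot\id_V],\\
W_0(V)[f]&=[\Phi(V)f], & W_k(V)[f]&=[\delta_k(f\ot\id)].
\end{align*}
By Theorem \ref{t:egno}, $p_Y=W_0(e_Y)$ is the projection $v\mapsto\langle Y,v\rangle[Y]$.

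The antipode induces an involution $C$ of $\VV$. It commutes with $T$ and satisfies
\[
C[P]=[P^*],\qquad \langle X^*,Cv\rangle=\langle X,v\rangle,\qquad Cp_YC=p_{Y^*}.
\]

The operator $\FF$ in the next proposition is the transpose of the Fourier transform of Lyubashenko and Majid \cite{LM}. The formula is the usual equivariance of curve operators on a torus; compare \cite{NS} in the semisimple case.

\begin{proposition}\label{p:F}
There is an invertible operator $\FF$ on $\VV$ such that $C\FF=\pm\FF C$ and
\[
\FF\,W_k(V)\,\FF^{-1}=T^{-k}M(V^*)\,T^k\qquad\text{for all }k\ge0.
\]
\end{proposition}

\begin{proof}
We use two standard facts. First, the projective $A$-modules carry a non-degenerate modified trace $\mathsf t$, unique up to a scalar and compatible with partial traces \cite[Proposition 4.2]{GR}. It identifies $Z(A)$ with $\VV^*$. By uniqueness, $\mathsf t_{P^*}(f^*)=\pm\mathsf t_P(f)$, with a sign independent of $f$.

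Second, a framed oriented $(1,1)$-tangle whose closed components are labelled by trace functions determines an element of $Z(A)$ which is an isotopy invariant \cite{He}. This element obeys the following rules:
\begin{itemize}
\item the label $\chi_V$ amounts to colouring by $V$;
\item replacing a label $\psi$ by $\psi(\theta\,\cdot)$ adds a full twist;
\item a convolution product of two labels amounts to two parallel components;
\item replacing $\psi$ by $\psi\circ S$ reverses the component;
\item reversing the open strand applies $S$.
\end{itemize}
The positive Hopf link with its closed component labelled $\psi$ gives the Drinfeld map $\Phi:\VV^*\to Z(A)$. It extends our earlier $\Phi$, and it is bijective because $A$ is factorizable.

Define $\FF$ by $\psi(\FF[f])=\mathsf t_P(\Phi(\psi)f)$. It is invertible. Reversing both components of the Hopf link gives an isotopic link, so $\Phi(\psi\circ S)=S(\Phi(\psi))$. This gives $C\FF C=\pm\FF$.

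By the partial trace property, $\psi(\FF W_k(V)[f])=\mathsf t_P(zf)$, where $z\in Z(A)$ belongs to the following tangle. Take the Hopf link, with open component $L_1$ and with closed component $L_2$ labelled $\psi$. On the torus separating them, add a curve coloured $V$ which runs $k$ times along $L_1$ and once around it, framed by the torus.

The same curve runs once along $L_2$ and $k$ times around it. Hence $z=\Phi(\psi')$, where
\[
\psi'(a)=\big(\psi(\theta^{-k}\,\cdot)*\chi_V\big)(\theta^ka).
\]
The free module structure of $A\ot V^*$ shows that $M(V^*)$ sends the class of $a$ to that of $a_1\chi_V(a_2)$. Therefore $\psi'=\psi\circ T^{-k}M(V^*)T^k$, as required.
\end{proof}

Put $U=\FF^{-1}T\FF$. By Proposition \ref{p:F},
\begin{equation}\label{e:W}
W_k(V)=U^{-k}W_0(V)U^k.
\end{equation}
In particular $W_k(V)$ depends only on the class of $V$, and we extend it linearly to $V\in G_\CC$.

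Let $T_s$ and $U_s$ be the semisimple parts of $T$ and $U$. Their orders divide $N$, and they commute with $C$. Fix $a\in\ZZ$. For $k\equiv a\pmod N$, formula \eqref{e:W} shows that $W_k(V)$ is a polynomial function of $k$ with constant term $U_s^{-a}W_0(V)U_s^{a}$.

Fix an isomorphism $\CC\cong\overline{\QQ}_2$. Let $\OO\subset\CC$ be the resulting valuation ring and $\mm$ its maximal ideal. Call $v\in\VV$ \emph{integral} if $\langle X,v\rangle\in\OO$ for every simple $X$.

\begin{lemma}\label{l:int}
\begin{enumerate}
\item[\rm (a)] If $V\in G_\OO$, then $U_s^{-a}W_0(V)U_s^{a}$ preserves integral vectors for every $a$.
\item[\rm (b)] Let $k\equiv1\pmod N$ be a power of a prime $p$. For a module $V$ and a simple module $X$,
\[
\theta_X\,\langle\one,W_k(V)[P_X]\rangle\equiv\dim\Hom_A(P_X\ot V^{\ot k},\one)
\]
modulo every prime above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a module and $k\ge1$. The operator $W_k(V)$ preserves $\mathcal N$, because $\delta_k$ commutes with $f\ot\id$. The number $\langle X,W_k(V)[P_{X'}]\rangle$ is the trace of the operator $\tau$ of Lemma \ref{l:rot}, so it is a sum of roots of unity. Hence $W_k(V)$ preserves integral vectors for all $V\in G_\OO$. As $N$ is odd, we can let $k$ tend to $0$ in $\ZZ_2$ while keeping $k\equiv a\pmod N$. This proves (a).

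In (b), each eigenvalue of $\tau$ is $\theta_X^{-1}$ times a $k$-th root of unity, and the latter is $1$ modulo every prime above $p$.
\end{proof}

\begin{lemma}\label{l:etale}
Every primitive idempotent of $G_\CC$ lies in $G_\OO$.
\end{lemma}

\begin{proof}
For a character $\chi$ of $G$, let $e_\chi$ be the corresponding primitive idempotent. For $V\in G_\CC$, put $V_s=\sum_\chi\chi(V)e_\chi$. Let $V$ be a module and $X$ a simple module, and write $\lambda_X(V)=\langle\one,V\cdot[P_X]\rangle$. This is the coefficient of $X^*$ in $V$.

There is a polynomial $F$ such that
\[
F(k)=\theta_X\langle\one,W_k(V)[P_X]\rangle\qquad\text{for positive }k\equiv1\pmod N.
\]
Its values are algebraic, and hence so are its coefficients. Choose a number field containing these coefficients, the $N$-th roots of unity, the values of all $\chi$, and the coordinates of all $e_\chi$.

Let $k$ be a large prime which splits completely in this field. Since $V-V_s$ is nilpotent, $V^k\equiv V_s$ modulo the primes above $k$. By Lemma \ref{l:int}(b),
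\[
F(0)\equiv F(k)\equiv\lambda_X(V^k)\equiv\lambda_X(V_s).
\]
There are infinitely many such $k$, so $F(0)=\lambda_X(V_s)$.

Now let $k\equiv1\pmod N$ be a large power of $2$. Then $F(0)\equiv F(k)\equiv\lambda_X(V^k)\pmod\mm$. Thus $V_s\in G_\OO$ and $V_s\equiv V^k\pmod\mm$. Using this for both $k$ and $k^2$, we get $V_s^k\equiv V_s\pmod\mm$.

The map $V\mapsto V_s$ is therefore an idempotent ring endomorphism of $G_\OO$, and its image $G'$ is a direct summand. The commutative algebra $G'/\mm G'$ is generated by roots of the separable polynomial $x^k-x$, so it is separable. Hence $G'$ is its own dual lattice for the trace form of $\bigoplus_\chi\CC e_\chi$. The trace of $e_\chi x$ is $\chi(x)$, which lies in $\OO$ for all $x\in G'$. Therefore $e_\chi\in G'$.
\end{proof}

For $a\in\ZZ$ and a simple projective module $Y$, put
\[
p_{Y,a}=U_s^{-a}p_YU_s^{a},\qquad v_a=U_s^{-a}[Q_0],\qquad c_a=\langle Q_0,v_a\rangle.
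\]
By Lemmas \ref{l:int}(a) and \ref{l:etale}, each $p_{Y,a}$ preserves integral vectors. We also have $Cv_a=v_a$ and $Cp_{Y,a}C=p_{Y^*,a}$.

The rank one projection $\FF p_{Q_0}\FF^{-1}=M([A]/m)$ fixes $[A]$, so $\FF[Q_0]$ is a multiple of $[A]=\sum_X(\dim X)[P_X]$. Since $M(A)[P]=(\dim P)[A]$, we obtain
\begin{equation}\label{e:c}
c_a=\frac1m\sum_X\theta_X^{-a}\dim X\dim P_X\in\OO.
\end{equation}

For a prime $q$, let $N_{q'}$ be the largest divisor of $N$ prime to $q$.

\begin{lemma}\label{l:block}
Suppose that some projective module has dimension prime to $q$. If $N_{q'}$ divides $j$, then $v_j$ is a linear combination of classes of simple projective modules.
\end{lemma}

\begin{proof}
Let $V$ be projective with $q\nmid\dim V$. For a root of unity $\xi$ of $q$-power order, let $\mathrm{pr}_\xi$ be the projection of $K$ onto the span of those $[P_X]$ for which $\theta_X$ has $q$-part $\xi$. Put $R_\xi=\mathrm{pr}_\xi[A]$.

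By Corollary \ref{c:div}, the commutator of $\mathrm{pr}_\xi$ with multiplication by $V^{q^s}$ tends to $0$ in the $q$-adic topology. Since $V\cdot[A]=(\dim V)[A]$, it follows that
\[
V^{q^s}\cdot R_\xi-(\dim V)^{q^s}R_\xi\longrightarrow0.
\]
For $s\ge1$ we have $V^{q^s}\in J^2$, so $(1-\Pi)V^{q^s}=0$. As $\dim V$ is a $q$-adic unit, we conclude that $(1-\Pi)R_\xi=0$.

Therefore $T_s^{-j}[A]=\sum_\xi\xi^{-j}R_\xi$ is fixed by $M(\Pi)$. Applying $\FF^{-1}$, we find that $v_j$ is fixed by $W_0(\Pi)=\sum_Yp_Y$.
\end{proof}

\section{Factorizable Hopf algebras of odd dimension}

In this section we prove Theorem \ref{t:II}. The following lemma contains the parity argument.

\begin{lemma}\label{l:parity}
Suppose that neither {\rm(a)} nor {\rm(b)} of Theorem \ref{t:II} holds. Then for every $a\in\ZZ$, the vector $v_a$ is integral, $c_a$ is a unit of $\OO$, and
\[
\langle X,v_a\rangle\in\mm\qquad\text{for every self-dual simple module }X\not\cong Q_0.
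\]
\end{lemma}

\begin{proof}
The assertions hold for $v_0=[Q_0]$, and there is nothing more to prove if $N=1$. Otherwise, let $\mathcal J$ be the set of integers divisible by $N_{q'}$ for some prime $q\mid N$. This set is closed under negation and generates $\ZZ$.

Let $j\in\mathcal J$. Since (a) fails, Lemma \ref{l:block} gives $v_j=\sum_Yp_Yv_j$. Applying $U_s^{-a}$, we obtain
\[
v_{a+j}=c_jv_a+\sum_{Y\not\cong Q_0}p_{Y,a}v_{a+j}.
\]
Since (b) fails, the modules in this sum form pairs $\{Y,Y^*\}$ with $Y\not\cong Y^*$. Choose one module from each pair, and let $w$ be the sum of the corresponding terms. Then
\begin{equation}\label{e:step}
v_{a+j}=c_jv_a+w+Cw.
\end{equation}
If $v_{a+j}$ is integral, then so are $w$ and $Cw$. For self-dual $X$ we have $\langle X,w+Cw\rangle=2\langle X,w\rangle$, and therefore
\begin{equation}\label{e:cong}
\langle X,v_{a+j}\rangle\equiv c_j\langle X,v_a\rangle\pmod\mm.
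\end{equation}

Taking $a=-j$ and $X=Q_0$ gives $c_jc_{-j}\equiv1\pmod\mm$. By \eqref{e:c}, $c_j$ is then a unit. It now follows from \eqref{e:step} and \eqref{e:cong} that if the three assertions hold for $a+j$, they hold for $a$. Since $\mathcal J$ generates $\ZZ$, they hold for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:II}]
Suppose that neither (a) nor (b) holds. Since $m$ is odd, some $P=P_X$ has odd dimension.

The vector $p_{Q_0,1}[P]$ is integral and equals $\lambda v_1$ for some $\lambda\in\CC$. Pairing with $Q_0$ gives $\lambda c_1\in\OO$, so $\lambda\in\OO$ by Lemma \ref{l:parity}. As $A$ is not semisimple, $\one\not\cong Q_0$, and the same lemma gives
\begin{equation}\label{e:even}
\langle\one,p_{Q_0,1}[P]\rangle=\lambda\langle\one,v_1\rangle\in\mm.
\end{equation}

On the other hand, let $k\equiv1\pmod N$ be a large power of $2$. On this residue class, the polynomial function $W_k(A)$ has constant term $m\,p_{Q_0,1}$. By Lemma \ref{l:int}(b),
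\[
m\,\theta_X\langle\one,p_{Q_0,1}[P]\rangle\equiv\dim\Hom_A(P\ot A^{\ot k},\one)=m^{k-1}\dim P\pmod\mm.
\]
The right-hand side is odd, which contradicts \eqref{e:even}.
\end{proof}

\section{Hopf algebras of odd square-free dimension}

\textbf{In this section, $H$ is a Hopf algebra of odd dimension $n$ and $A=D(H)$.} Thus $m=n^2$. We will show that alternative (a) of Theorem \ref{t:II} is incompatible with (B) when $n$ is square-free. We first compute the traces of the powers of $\theta$ on $A$.

The group-like elements of $D(H)$ form the group $G(H^*)\times G(H)$ \cite{Ra93}. So we may write $\ell=\beta l$ with $\beta\in G(H^*)$ and $l\in G(H)$. Put
\[
\phi(k)=\frac{\beta(l)^k}{n}\,\Tr(\theta^k|_A).
\]

\begin{lemma}\label{l:phi}
For $k\ge1$, the number $\phi(k)$ is a sum of $k$-th roots of unity. If $\phi(k)\in\ZZ$ and a prime $p$ divides both $k$ and $n$, then $p$ divides $\phi(k)$.
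\end{lemma}

\begin{proof}
Let $\{h_i\}$ and $\{h^i\}$ be dual bases of $H$ and $H^*$, so that the $R$-matrix is $\sum h_i\ot h^i$. From $u^{-1}=\sum h^iS^2(h_i)$ we get $\theta=\sum h^i\beta\,l\,h_i$. Since $\theta$ is central, it acts on $A=H^*H$ by
\[
fh\longmapsto\sum(fh^i\beta)(lh_ih).
\]

Let $x\in H$ be the character of the right regular representation of $H^*$. It is cocommutative, and it satisfies $x^2=nx$ and $lx=x$. Let $\alpha$ be the algebra automorphism $h\mapsto h_1\beta(h_2)$ of $H$. The formula above gives
\[
\Tr(\theta^k|_A)=\chi_H\big(l\alpha(x_k)\cdots l\alpha(x_1)\big).
\]
We have $l\alpha(h)=\beta(l)^{-1}\alpha(lh)$, and the regular character $\chi_H$ is invariant under $\alpha$. Hence
\[
\phi(k)=\chi_H(x_k\cdots x_1)/n.
\]

For an $H$-module $V$, the cyclic shift $\tau$ of $V^{\ot k}$ commutes with the idempotent $x/n$, because $x$ is cocommutative. For the appropriate direction of the shift, its trace on the image of $x/n$ is $\chi_V(x_k\cdots x_1)/n$. Taking $V=H$ proves the first statement.

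If $k=pk'$, then $\tau^p$ is the cyclic shift of $(H^{\ot p})^{\ot k'}$, and $H^{\ot p}$ is free of rank $n^{p-1}$. Therefore
\[
\phi(k)^p=\Tr(\tau)^p\equiv\Tr(\tau^p)=n^{p-1}\phi(k')\pmod p
\]
in the ring of algebraic integers. This proves the second statement.
\end{proof}

\begin{lemma}\label{l:nodiv}
Suppose that $n$ is square-free, and that every self-dual indecomposable projective $A$-module not isomorphic to $Q_0$ has even dimension. If a prime $q$ divides the dimension of every projective $A$-module, then $q\nmid N$.
\end{lemma}

\begin{proof}
Since $A$ is projective, $q$ divides $n$. Choose $k\ge1$ prime to $q$ and divisible by $n/q$, such that all eigenvalues of $\vartheta=(\beta(l)\theta)^k$ are $q^e$-th roots of unity for some $e\ge1$. Put $b=\Tr(\vartheta|_A)=n\phi(k)$.

By Lemma \ref{l:phi}, the algebraic integer $\phi(k)$ lies in the cyclotomic fields of the coprime orders $k$ and $q^e$. So $\phi(k)\in\ZZ$, and the same lemma shows that $n/q$ divides $\phi(k)$.

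Let $\zeta$ have order $q^e$. For $0\le i<q^e$, let $d_i$ be the dimension of the generalized $\zeta^i$-eigenspace of $\vartheta$ on $A$. These eigenspaces are projective modules, so $q$ divides each $d_i$. Since $b=\sum d_i\zeta^i$ is an integer,
\[
\sum_id_it^i-b=\big(1+t^{q^{e-1}}+\cdots+t^{(q-1)q^{e-1}}\big)\,g(t),\qquad\deg g<q^{e-1}.
\]
The coefficient of $t^i$ in $g$ is $d_{i+q^{e-1}}$, so $q$ divides $g(1)$. Setting $t=1$ gives $n^2-b=q\,g(1)\equiv0\pmod{q^2}$. Thus $q^2$ divides $b$, and so $q$ divides $\phi(k)$. Altogether, $n^2$ divides $b$.

Next, for every $j\ge0$ we have
\[
\Tr(\theta^j|_A)=\sum_X\theta_X^j\dim X\dim P_X\equiv\theta_{Q_0}^j(\dim Q_0)^2\pmod\mm.
\]
Indeed, the terms for $X$ and $X^*$ are equal, and the self-dual terms other than $Q_0$ are even by hypothesis. The case $j=0$ shows that $\dim Q_0$ is odd. The case $j=k$ then shows that $b\ne0$.

Now $b$ is a sum of $n^2$ roots of unity and a non-zero multiple of $n^2$. Hence all these roots of unity are equal, and $\theta_X^k=\theta_\one^k=1$ for every simple $X$. Since $k$ is prime to $q$, we conclude that $q\nmid N$.
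\end{proof}

\begin{proof}[Proof of Theorem \ref{t:I}]
If $H$ is semisimple, then $D(H)$ is semisimple of odd dimension. By \cite{KSZ02}, its only self-dual simple module is the trivial one. This module must be $Q_0$, and so (B) holds.

Conversely, suppose that (B) holds and that $H$ is not semisimple. Then $A=D(H)$ is not semisimple, so Theorem \ref{t:II} applies to it. Alternative (b) is excluded by (B), and alternative (a) is excluded by (B) together with Lemma \ref{l:nodiv}. This contradiction completes the proof.
\end{proof}

\end{document}
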